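# Holographic Mapping with Vanishing Loss for the Complex φ⁴ Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact holographic mapping (EHM) is an invertible renormalization group (RG) transformation that trades a boundary field for bulk variables in one more dimension. For interacting theories, such maps have been obtained by training neural networks, without control of the error. Here we construct one for the two-dimensional complex φ⁴ theory at arbitrary couplings. On an $L\times L$ lattice it has $O(\log L)$ layers of bounded-range gates, respects the U(1) symmetry, and carries $O(\log(L/\varepsilon))$ auxiliary bits per link. With independent bulk variables, its Kullback–Leibler loss is at most $\varepsilon$. We then probe the bulk geometry by the least information that any generator must hold beyond a length scale $z$. In the algebraic phase of the XY limit, we prove that this information equals the volume of three-dimensional hyperbolic space beyond depth $z$, up to a factor $O(\log z)$.

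## I. Introduction

In holographic duality, the radial direction of the bulk plays the role of an RG scale. The EHM of Qi [1] makes this explicit by storing in the bulk whatever each RG step discards. Building on the neural network RG of Li and Wang [2], Hu, Li, Wang and You [3] trained such a map for the complex φ⁴ theory on a $32\times32$ lattice. The trained network left some mutual information among the bulk variables, and distances inferred from it fitted the hyperbolic space $H^3$. This leaves two questions. Can a local network make the loss small at every system size? And is the geometry a property of the theory or of the network?

Related work has not settled either question. Rigorous entanglement renormalization circuits are known for free fields [4], where the inferred curvature depends on the choice of wavelet [5]. For interacting fields, multiscale samplers perform well numerically [6,7], and conditional log-concavity has been proved for sufficiently high frequency bands [8]. Masuki and Ashida [9] bound the error of local RG flow matching, assuming that the renormalized interactions remain quasi-local. Locally reversible RG schemes [10] have been constructed in solvable cases such as hierarchical models [11].

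In this work, we answer the first question for the model of Ref. [3], with no assumption about its RG flow (Theorem 1). We answer the second for the volume profile of the bulk in the XY limit (Theorem 2).

Several ingredients are borrowed. Unbiased random truncation of a bond comes from tensor network Monte Carlo [12], and the use of random codebooks goes back to Wyner [13]. Our gates combine the Rosenblatt transform with bits-back coding [14]. The estimates use reflection positivity [15], two-component correlation inequalities [16] and a Mermin–Wagner spin wave [17]. The main new step is a comparison of partition functions on branched surfaces, which shows that logarithmically many bits per link suffice.

## II. Renormalization Group and Generative Model

We work on a torus of side $L=2^n\ge8$, with target distribution

$$P_{\rm target}(d\phi)=\frac1Z\prod_{\langle xy\rangle}e^{-\frac t2|\phi_x-\phi_y|^2}\prod_x\nu(d\phi_x).\tag{1}$$

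The probability measure $\nu\propto e^{-(\mu-2t)|\phi|^2-\lambda|\phi|^4}d^2\phi$, with $t,\lambda>0$, gives the action of Ref. [3]. The uniform measure on the unit circle gives the XY model at temperature $T=1/t$. We treat both.

A generator $\phi=G[\zeta]$ pushes a product distribution $P_{\rm prior}$ to $P_{\rm post}$. Its loss is $\mathcal L=\mathsf{KL}(P_{\rm post}\|P_{\rm target})$. Densities are taken relative to $\nu$, and $\|\cdot\|_1$ is the $L^1$ norm. Constants $c,C>0$ depend only on the couplings.

What must a coarse-grained field remember? Keeping all spins on a grid of spacing $\ell$ decouples the faces of the grid exactly, but costs $\ell-1$ spins per side. We will replace each side by a short label.

**Links and dominoes.** For dyadic $\ell\le L/4$, call the points of $\ell\mathbb Z^2$ *nodes*. A *link* consists of the $\ell-1$ sites between two adjacent nodes. There are $N=2(L/\ell)^2$ links, and together with the nodes they form the *skeleton*. The *domino* $D_e$ of a link $e$ is the union of its two adjacent faces. Links fall into four classes: horizontal in even or odd rows, and vertical in even or odd columns. The dominoes of each class tile the torus.

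**A reference distribution.** For $\ell\ge2$, the diagonals cut each face into four triangles, each with a link as hypotenuse. Delete every bond that has an endpoint within distance 30 of a triangle corner. Split the weight of each remaining bond on a hypotenuse equally between its two triangles.

Let $\mathsf T(a,\gamma,\gamma')$ be the partition function of one triangle, with spins $a$ on the hypotenuse and $\gamma,\gamma'$ on the legs. Define

$$h(a)=\int\mathsf T^2\,d\nu(\gamma)\,d\nu(\gamma'),\qquad Z_\triangle=\int h\,d\nu,\qquad q=\frac h{Z_\triangle},\qquad K_\ell=\frac{Z_\triangle}{Z^{1/N}}.\tag{2}$$

Thus $Z_\triangle$ is the partition function of a *pillow*, made of two triangles glued along all three sides. The density $q$ is invariant under U(1) and under reversal of the link.

**Lemma 1** (Appendix A). *Let $p(a|b)$ be the conditional density of a link given the spins $b$ on the boundary of its domino. Then $\mathbb E_{\rm target}[p(a|b)/q(a)]\le K_\ell^4$.*

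**Codebooks.** For every link $e$ at every scale $\ell\ge2$, draw independent *codewords* $a_{e,1},\dots,a_{e,M}$ from $q$. Let $\eta_e$ be the phase factor of the spin at one chosen end node of $e$, and set

$$\hat\nu_e=\frac1M\sum_{j=1}^M\frac{\delta_{\eta_ea_{e,j}}}{q(a_{e,j})}.\tag{3}$$

For each value of $\eta_e$, the average of $\hat\nu_e$ over codebooks is the product measure $\nu$ on $e$.

For a set $\mathcal A$ of disjoint links, let $m_{\mathcal A}$ be the unnormalized measure $ZP_{\rm target}$ with $\hat\nu_e$ substituted on each $e\in\mathcal A$. On these links we record the *label* $j$ instead of the spins.

**Lemma 2.** *Suppose that the links of $\mathcal A$ and their end nodes avoid the interior of $D_e$. After that interior is integrated out,*

$$\mathbb E_{\rm codebooks}\|m_{\mathcal A\cup e}-m_{\mathcal A}\|_1\le ZK_\ell^2/\sqrt M.$$

*Proof.* The ratio of the two measures is $M^{-1}\sum_jp(\eta_ea_{e,j}|b)/q(a_{e,j})$. For fixed $b$, it has mean one and variance at most $M^{-1}\int p(a|b)^2/q(a)\,d\nu$. Averaging over the codebooks of $\mathcal A$ restores the weight $ZP_{\rm target}$ for $b$. Lemma 1 and the Cauchy–Schwarz inequality finish the proof. ∎

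**The network.** At scale $\ell$, we keep the node spins and link labels, and integrate all other spins out of $m_{\mathcal A}$. The result is a product of face weights, so the renormalized action has only single-plaquette interactions. At $\ell=1$ the links are empty, and this measure is $ZP_{\rm target}$.

We pass from $\ell$ to $2\ell$ in four sublayers, one for each class of new links. In each domino of the class, we remove the old links and nodes from the interior and insert the new link. A domino contains three old nodes in the first sublayer, and one in each later sublayer.

Each replacement is implemented by a gate. Fix the variables $\tau$ on the domino boundary. Under the old measure, let the tuple $J$ of interior labels have conditional probabilities $p(J)$. Under the new measure, let the new label have conditional probabilities $p'(j)$. The gate leaves $\tau$ unchanged and acts as follows.

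1. Measure all phases relative to one fixed boundary node.
2. Map the interior node spins to independent uniform variables $v_1,v_2,\dots$, using successive conditional distribution functions given $(J,\tau)$.
3. Determine $j$ and $v_1'\in(0,1)$ from
$$\sum_{J'<J}p(J')+p(J)v_1=\sum_{j'<j}p'(j')+p'(j)v_1'.$$
4. Convert $v_1',v_2,\dots$ into standard Gaussians and deposit them in the bulk.

Every step is invertible up to null sets. The gate sends the old conditional law to $p'$ times independent Gaussians, and its outputs are U(1) invariant.

At $\ell=L/4$, one last gate sends the remaining 16 spins and 32 labels to the bulk in the same way, with no new label. Its reference phase is uniform and independent of the other outputs, and becomes a bulk angle. The whole circuit defines $G^{-1}$.

**The error.** Let $m_0,\dots,m_S$ be the measures at successive sublayers, and let $|m_S|$ be the total mass of the last one. Let $\tau_s$ collect the variables on the domino boundaries in sublayer $s$. This sublayer maps $m_{s-1}$ to $m_s$ times Gaussians, reweighted by the ratio of marginals $m_{s-1}(\tau_s)/m_s(\tau_s)$. Hence

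$$r(\phi):=\frac{dP_{\rm post}}{dP_{\rm target}}=\frac Z{|m_S|}\prod_s\frac{m_s(\tau_s)}{m_{s-1}(\tau_s)}.\tag{4}$$

Let $Z\delta_s$ be the $L^1$ distance between these two marginals. Bijections preserve $L^1$ distance, and $\big||m_S|-Z\big|\le Z\sum_s\delta_s$. Therefore

$$\|P_{\rm post}-P_{\rm target}\|_1\le2\sum_s\delta_s.\tag{5}$$

To bound $\delta_s$, remove the old links one at a time, and then insert the new ones. Lemma 2 applies at each step, because the domino of the link concerned lies inside the domino of the gate and has no other link in its interior. There are fewer than $L^2$ nonempty links over all scales. Each is inserted once and removed at most once. With $K=\max_\ell K_\ell$, this gives

$$\mathbb E_{\rm codebooks}\sum_s\delta_s\le2L^2K^2/\sqrt M.\tag{6}$$

It remains to bound $K$, which we do in Sec. IV.

## III. Holographic Duality and Bulk Information

Suppose that true boundary configurations are mapped to the bulk. Since $G$ is bijective, their distribution satisfies

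$$\mathsf{KL}(P_{\rm bulk}\|P_{\rm prior})=\mathsf{KL}(P_{\rm target}\|P_{\rm post}).\tag{7}$$

The prior is a product, so the left side bounds the mutual information between any two disjoint sets of bulk variables. Theorem 1 below makes it arbitrarily small. All the distances $-\xi\ln(I/I_0)$ used in Ref. [3] can then be made arbitrarily large at once. They depend on the particular network, and the boundary theory does not determine them.

We therefore ask what every generator must contain. Once the deep variables $X$ of a hierarchical network are fixed, the shallow layers act locally on independent noise, so distant regions become independent. In the spirit of Wyner's common information [13], define

$$\mathcal I(z)=\inf I(X:\phi).\tag{8}$$

The infimum runs over all pairs $(X,\phi)$ with two properties:

- The law of $\phi$ has loss $\mathcal L\le L^{-6}$.
- Given $X$, the spins in any two sets at distance at least $z$ are independent.

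No architecture enters this definition. We will compare it with the metric $ds^2=(dx^2+dz^2)/z^2$ of $H^3$, in which the region over the torus deeper than $z$ has volume $V(z)=L^2/2z^2$.

## IV. Application to Complex φ⁴ Model

The torus contains as many triangles as $N$ pillows, so $\ln K_\ell$ is the free energy cost, per pillow, of changing how the triangles are glued. A naive bound is proportional to $\ell$, the length of the seams. The continuous symmetry reduces it to a logarithm.

**Proposition 3** (Appendix B). *At all couplings, $K_\ell\le C\ell^C$, uniformly in $L$.*

The proof bounds the cost of regluing by the energy of a spin wave. The spin wave turns by $\pi/2$ across each seam and is singular only at the corners. Vortices need no separate treatment.

**Theorem 1.** *Consider the complex φ⁴ model at any couplings, or the XY model at any temperature. For every $L=2^n\ge8$ and $0<\varepsilon<1/2$, there is a map $G$, bijective up to null sets, with the following properties.*

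*(i) It has $n-2$ layers of four sublayers each, and one top gate. Every gate involves a bounded number of neighboring variables at its own scale.*

*(ii) The renormalized variables at scale $\ell$ are the original spins at the nodes and one label per link. Each label has at most $C\ln(L/\varepsilon)$ bits.*

*(iii) The prior consists of independent standard Gaussians and one independent uniform angle. Shifting this angle rotates the whole boundary field, and all other bulk variables are U(1) invariant.*

*(iv) Both $\mathsf{KL}(P_{\rm post}\|P_{\rm target})$ and $\mathsf{KL}(P_{\rm target}\|P_{\rm post})$ are at most $\varepsilon$.*

*Proof.* The construction of Sec. II gives (i), (iii) and the form of the variables in (ii). Appendix C deduces from Eqs. (4)–(6) that, for some choice of codebooks, both divergences are at most $CL^8K^2M^{-1/4}$. Take $M=\lceil(CL^8K^2/\varepsilon)^4\rceil$ and apply Proposition 3. ∎

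The theorem covers the algebraic phase and the Kosterlitz–Thouless (KT) point. The continuous variables passed upward are unmodified boundary spins, so no extra information is hidden in their digits. Property (iii) is an exact version of the Goldstone mode seen in the deepest layer of the network of Ref. [3].

We now turn to the geometry, in the XY limit targeted by the parameters of Ref. [3].

**Theorem 2.** *For the XY model at $T\le T_{\rm KT}$, there is $\alpha>0$ such that, for all large $L$ and $C\le z\le L^\alpha$,*

$$c\,V(z)\le\mathcal I(z)\le C\,V(z)\ln z.\tag{9}$$

*The upper bound is achieved with zero loss, at every temperature, for $C\le z\le L$. The lower bound extends to $z\le cL$ whenever the helicity modulus of the torus is bounded below.*

The proof is in Appendix D. The lower bound comes from the spin stiffness, which makes the current correlations singular at zero momentum. Local noise cannot produce this singularity, so $X$ has to supply it. In particular, if $X$ consists of $b$-bit variables, it needs at least $cV(z)/b$ of them. The network of Theorem 1 has $O(V(z))$ renormalized variables at scale $z$.

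## V. Summary and Discussions

We have shown that the two-dimensional complex φ⁴ theory has a local, symmetric and invertible holographic mapping with arbitrarily small loss. In the algebraic phase of the XY model, the information that a generator needs follows the hyperbolic volume law, up to a logarithm.

These results have limits. Theorem 1 is an existence theorem, and its exponents are far from optimal. Its gates depend on position, have discontinuities, and use link labels that the network of Ref. [3] lacks. We make no claim that gradient descent finds them. Theorem 2 determines a volume profile rather than a full metric, and we have proved it only for the XY model. Removing its logarithm, and extending the construction to three boundary dimensions, remain open.

## Appendix A: Variance of the Link Weights

We prove Lemma 1. Bond weights are at most one, so deleting bonds increases the Boltzmann weight. After the deletion in Sec. II, a face with links $a_1,\dots,a_4$ contributes a trace of four operators $\mathsf T(a_i)$ acting on the leg variables. This trace is at most the product of their Hilbert–Schmidt norms, $\prod_ih(a_i)^{1/2}$. Each link borders two faces, so the skeleton density satisfies

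$$p(\text{skeleton})\le Z^{-1}\prod_eh(a_e)=K_\ell^N\prod_eq(a_e).\tag{A1}$$

Put $f_e=p(a_e|b_e)/q(a_e)$, and fix one class of $N/4$ links. Given the rest of the skeleton, these links are independent, with densities $p(a_e|b_e)$. Equation (A1) thus reads

$$p(\text{rest})\prod_{e\in\text{class}}f_e\le K_\ell^N\prod_{e\notin\text{class}}q(a_e).$$

Multiply by $\prod_{e\in\text{class}}p(a_e|b_e)$ and integrate. This gives $\mathbb E\prod_{e\in\text{class}}f_e\le K_\ell^N$.

Given the spins on two opposite lattice lines of the torus, its two halves are independent mirror copies. Hence $\mathbb EF\le(\mathbb E[F\,\theta F])^{1/2}$ for any $F\ge0$ supported on one closed half, where $\theta$ is the reflection. Start from $F=f_e$ and reflect repeatedly in the sides of its support, doubling first the width and then the height. This yields the chessboard estimate

$$\mathbb Ef_e\le\Big(\mathbb E\prod_{e'\in\text{class}}f_{e'}\Big)^{4/N}\le K_\ell^4.\qquad∎$$

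## Appendix B: Free Energy of the Pillow

Consider a finite graph of degree at most 8, with parallel bonds allowed. Write $\phi=(\phi^1,\phi^2)$. Give each bond the weight $\exp(J^1_b\phi^1_x\phi^1_y+J^2_b\phi^2_x\phi^2_y)$, with $J_b^i\in[0,t]$. The site weights are $e^{-\mu_x|\phi|^2-\lambda|\phi|^4}$ with $|\mu_x|\le C$, or uniform on the circle. Let $F$ be the logarithm of the partition function.

**Moments.** Let $\chi=\max_x\langle|\phi_x|^2\rangle$. For the φ⁴ action $S$, integration by parts gives $\langle\phi_x\cdot\nabla_xS\rangle=2$. At the maximizing site, this implies $4\lambda\chi^2\le2+(2|\mu_x|+8t)\chi$. Hence $\chi\le C$ on all such graphs. For the XY model, $\chi=1$.

**Supermodularity.** The mixed second derivatives of $F$ in the variables $(J^1,-J^2)$ are nonnegative [16]. We recall why.

Fix $r_x=|\phi^1_x|$ and $r'_x=|\phi^2_x|$. The signs form two independent Ising ferromagnets. By Griffiths' inequalities, their log partition functions are supermodular in $(r,J^1)$ and in $(r',J^2)$, respectively. The logarithm of the site weight has mixed derivative $-8\lambda rr'\le0$. The integrand is therefore log-supermodular in $(r,-r',J^1,-J^2)$. Integrating out variables preserves log-supermodularity [18]. For the XY model, use the single variable $\vartheta\in[0,\pi/2]$ with $(r,r')=(\sin\vartheta,\cos\vartheta)$.

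**Lemma 4.** *Let $S_0,S_1$ be disjoint sets of bonds, and let all other bonds have $J^1=J^2=t$. Write $F(s_0,s_1)$ for $F$ with couplings $s_i$ on $S_i$. Suppose that a function $u$ on the sites equals $i$ on all endpoints of $S_i$. Then*

$$F(s_0,s_1)+F(s_0',s_1')-F(s_0,s_1')-F(s_0',s_1)\le C\sum_{\langle xy\rangle\notin S_0\cup S_1}(u_x-u_y)^2.$$

*Proof.* Call the last sum $\mathcal E$. In the order above, the largest coupling is $+=(t,0)$ and the smallest is $-=(0,t)$. By supermodularity,

$$\Delta(s_0,s_1)=F(s_0,s_1)-F(s_0,-)-F(-,s_1)+F(-,-)$$

increases in each argument. It therefore lies between 0 and $\Delta(+,+)$, and the left side of the lemma is at most $2\Delta(+,+)$.

In the integral for $F(+,-)$, rotate each $\phi_x$ by $\pi u_x/2$. This leaves $S_0$ unchanged and turns $-$ into $+$ on $S_1$. On every other bond, the exponent changes by

$$t(\cos\beta-1)\,\phi_x\cdot\phi_y\pm t\sin\beta\;\phi_x\times\phi_y,\qquad\beta=\tfrac\pi2(u_x-u_y).$$

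Apply Jensen's inequality in the $(+,+)$ ensemble. The cross product averages to zero by the symmetry $\phi^2\to-\phi^2$. Hence $F(+,-)\ge F(+,+)-\pi^2t\chi\mathcal E/8$.

The same rotation gives $F(-,+)\ge F(-,-)-\pi^2t\chi\mathcal E/8$. Adding the two bounds gives $\Delta(+,+)\le C\mathcal E$. ∎

**Proof of Proposition 3.** Let $Z^\circ$ be the partition function of the torus after the bond deletion of Sec. II. Only $O(N)$ bonds are deleted, so Jensen's inequality and the moment bound give $Z\ge e^{-CN}Z^\circ$.

Identify all triangles with one another by reflection in their sides. Color them alternately, so that $N$ are black and $N$ are white. For a site $x$ in a triangle, let $d(x)$ be its distance to the boundary and $\rho(x)$ its distance to the nearest corner. Sites with $\rho\le30$ are isolated and can be ignored.

Divide each triangle into a *collar*, where $10d<\rho$, and a *core*, which is the rest. The angles are $45^\circ$ or $90^\circ$, so a collar site is near one side and farther than $0.6\rho$ from the other two. The collar thus has three parts, and no bond joins two of them. The two collar parts along a shared side form a *lens*. There are $N$ lenses for each of the three types of side.

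For triples of permutations $\sigma=(\sigma_i)$ and $\sigma'=(\sigma'_i)$, attach lens $j$ of type $i$ to black core $\sigma_i(j)$ and to white core $\sigma_i'(j)$. Call the resulting partition function $Z(\sigma,\sigma')$. Three facts follow from the definition:

- If $\sigma=\sigma'$, the graph consists of $N$ pillows, so $Z(\sigma,\sigma)=Z_\triangle^N$.
- For a suitable $\sigma_*$, the graph is the torus, so $Z(1,\sigma_*)=Z^\circ$.
- Exchanging the colors gives $Z(\sigma_*,1)=Z(1,\sigma_*)$.

Consequently,

$$\left(\frac{Z_\triangle^N}{Z^\circ}\right)^2=\frac{Z(1,1)\,Z(\sigma_*,\sigma_*)}{Z(1,\sigma_*)\,Z(\sigma_*,1)}.\tag{B1}$$

Each site has the same degree in all four graphs. The diagonal terms in $|\phi_x-\phi_y|^2$ can therefore be absorbed into the same site weights in all four.

Let $S_0$ contain the bonds attaching lenses to black cores, for both choices $1$ and $\sigma_*$. Define $S_1$ likewise for the white cores. The four graphs differ only in which of these bonds are switched on, so Lemma 4 applies to Eq. (B1).

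Put $g=\min(1,20d/\rho)$. Take $u=(1-g)/2$ on the black side and $u=(1+g)/2$ on the white side. These agree on shared sides, where $g=0$.

We have $g=1$ on the cores. At a collar site adjacent to a core, $d\ge\rho/10-1.1\ge\rho/20$, so $g=1$ there too. Thus $u$ has the required values on $S_0$ and $S_1$. Across a bond, $g$ changes by at most $C/\rho$, so

$$\mathcal E\le C\sum_x\rho(x)^{-2}\le CN\ln\ell.$$

Hence $\ln K_\ell\le C\ln\ell+C$. ∎

## Appendix C: Bound on the Loss

Write $|a|^2$ and $\|\phi\|^2$ for the sums of $|\phi_x|^2$ over a link and over the torus. Any partition function with the weights of Eq. (1) is at most one. By Jensen's inequality, with $k$ integrated sites it is at least $\exp[-C(k+\sum_{\rm fixed}|\phi_x|^2)]$. It follows that

$$q\le e^{CL^2},\qquad|\ln q(a)|\le C(L^2+|a|^2),\qquad\mathbb E_q\,e^{|a|^2}\le e^{CL^2}.$$

By Markov's inequality, with probability at least $3/4$ all codewords satisfy $|a|^2\le Q:=CL^2+\ln M$. By Eq. (6), with probability at least $1/2$ we have $\sum_s\delta_s\le4L^2K^2/\sqrt M$. Fix codebooks with both properties. For the value of $M$ used in Theorem 1, $\sum_s\delta_s\le1/2$, so $|m_S|/Z\in[1/2,3/2]$.

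Each ratio in Eq. (4) is a product, over gates, of the new domino weight divided by the old one. Such a weight is an average over labels of a partition function times boundedly many factors $1/q$. The nodes carry the original spins, so its logarithm is at most $C(Q+\|\phi\|^2)$ in absolute value. There are at most $L^2$ gates, and therefore

$$|\ln r|\le CL^2(Q+\|\phi\|^2).$$

Now use $Z\ge e^{-CL^2}$ and $\int e^{s|\phi|^2}d\nu\le e^{C(1+s^2)}$. These show that $\mathbb E_{\rm target}\,r^2$ and $\mathbb E_{\rm post}\,r^{-2}=\mathbb E_{\rm target}\,r^{-1}$ are both at most $e^B$, where $B=CL^6(1+\ln M)$.

For $s\ge1$ and $r>0$, considering $r\le e^s$ and $r>e^s$ separately gives

$$r\ln r-r+1\le s|r-1|+se^{-s}r^2.$$

Take $s=B+\ln M$. Apply this inequality to $r$ under $P_{\rm target}$, and to $1/r$ under $P_{\rm post}$. By Eq. (5), both divergences are at most

$$s\left(\frac{8L^2K^2}{\sqrt M}+\frac1M\right)\le CL^8K^2M^{-1/4}.\qquad∎$$

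## Appendix D: Bounds on the Bulk Information

### Upper bound

Draw $\phi\sim P_{\rm target}$ and keep its skeleton at scale $\ell$. Resample the four classes of links in turn from $p(a|b)$. Then resample each node given its four neighbors. Let $X$ be the resulting skeleton.

Each step is reversible with respect to the skeleton distribution. Given $X$, one therefore samples $\phi$ by running the five steps backward and then filling in the faces. This uses independent local noise, so sets at distance $C\ell$ are conditionally independent.

The density of $X$ given $\phi$ is the product of the resampling densities. Compare it with the product distribution that is $q$ on links and $\nu$ on nodes. By stationarity, Jensen's inequality and Lemma 1, each link contributes at most $4\ln K_\ell$ to the average relative entropy. Each node contributes at most $8t$. This average bounds the mutual information, so

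$$I(X:\phi)\le N(4\ln K_\ell+4t).$$

Choose $\ell$ to be the largest power of two with $C\ell\le z$, and apply Proposition 3.

### Lower bound

Write $\phi_x=e^{i\theta_x}$, and let $J_b=\sin\nabla_b\theta$ be the current on bond $b$. Let $Z(A)$ be the partition function with $\nabla\theta$ replaced by $\nabla\theta-A$. Fourier expansion gives

$$Z(A)/Z=\mathbb E\,e^{i\,n\cdot A},$$

where $n$ is a divergence-free integer flow with positive Bessel weights $\prod_bI_{n_b}(t)$. In particular, $Z(A)\le Z$. Expanding to second order, with $\kappa=\langle\cos\nabla_b\theta\rangle$, gives

$$\mathcal N(A):=\mathbb E(n\cdot A)^2=t\kappa\sum_bA_b^2-t^2\,\mathbb E(J\cdot A)^2.$$

Restrict $A$ and $J$ to vertical bonds, and put $\hat C(k)=L^{-2}\mathbb E|\hat J(k)|^2$. The form $\mathcal N$ then has the Fourier symbol

$$\hat{\mathcal N}(k)=t\kappa-t^2\hat C(k).\tag{D1}$$

Its value $\hat{\mathcal N}(0)\le t$ is the helicity modulus. Adding a gradient to $A$ does not change $\mathcal N$, so we may project $A$ onto its transverse part. With $\omega_i=4\sin^2(k_i/2)$, this yields

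$$0\le\hat{\mathcal N}(k)\le\frac{t\,\omega_1}{\omega_1+\omega_2}\qquad(k\ne0).\tag{D2}$$

*Step 1: there is stiffness at some small momentum.* We use two known results.

- (a) For nonnegative bond couplings, $\langle\cos(\nabla_b\theta-A_b)\rangle_A\le\langle\cos\nabla_b\theta\rangle_0$ [19]. Thus $Z(A)/Z$ is nonincreasing in every coupling, and $\mathcal N(A)$ is nondecreasing.
- (b) In a box of radius $R$ with free spin boundary conditions, $n$ is the dual gradient of a height function that vanishes outside the box. For $T\le T_{\rm KT}$, the central height has variance at least $c\ln R$ for large $R$ [20].

Let $A$ be the indicator of $L/2$ consecutive vertical bonds in one row. Switch off all couplings outside a box of radius $L/8$, centered on the face at one end of this segment. Then $n\cdot A$ is the central height, up to sign. By (a) and (b), $\mathcal N(A)\ge c\ln L$ on the torus.

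On the other hand, $|\hat A(k)|^2\le4/\omega_1$ for $k_1\ne0$. By Eq. (D2), the only contribution with $k_1=0$ comes from $k=0$. Hence

$$\mathcal N(A)\le\frac t4+\frac4{L^2}\sum_{k_1\ne0}\frac{\hat{\mathcal N}(k)}{\omega_1}.$$

The momenta with $|k|>L^{-2\alpha}$ contribute at most $C(1+\alpha\ln L)$. Suppose that $\hat{\mathcal N}\le\delta$ at all other momenta. Interpolating this with Eq. (D2) gives

$$\hat{\mathcal N}/\omega_1\le C\delta^{1/4}|k_1|^{-1/2}|k|^{-3/2},$$

so these momenta contribute at most $C\delta^{1/4}\ln L$. For small enough $\alpha$ and $\delta$, and large $L$, this contradicts the lower bound. Therefore some $k_*$ satisfies

$$|k_*|\le L^{-2\alpha},\qquad\hat{\mathcal N}(k_*)\ge\delta.\tag{D3}$$

If the helicity modulus is bounded below, we can take $k_*=0$ instead.

*Step 2: $X$ must predict many current modes.* Let $(X,\phi)$ be admissible in Eq. (8). By Pinsker's inequality, its current spectrum differs from $\hat C$ by at most $L^2\sqrt{2\mathcal L}\le\sqrt2/L$. Decompose this spectrum as $\Gamma+\Pi$, where

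$$\Gamma(k)=L^{-2}\,\mathbb E\,{\rm Var}\big(\hat J(k)\,\big|\,X\big),\qquad\Pi(k)=L^{-2}\,\mathbb E\,\big|\mathbb E[\hat J(k)|X]\big|^2.$$

Both terms are nonnegative, and Eq. (D1) gives $\Gamma\le C$.

By conditional independence, $\Gamma$ is the Fourier transform of a kernel supported in $|x|\le z+1$. Multiplying this kernel by a smooth cutoff at scale $z$, equal to one on its support, changes nothing. So $\Gamma$ equals its convolution with the transform of the cutoff. Differentiating gives Bernstein's inequality,

$$|\Gamma(k)-\Gamma(k')|\le Cz|k-k'|.$$

Choose $c$ small. In the stated ranges of $z$, we have $|k_*|\le c/z$ for large $L$. For every $|k|\le c/z$, Eqs. (D1) and (D3) then give

$$\Gamma(k)\le\frac\kappa t-\frac{3\delta}{4t^2}+O(1/L).$$

If also $k\neq0$ and $|k_1|\le c|k_2|$, Eq. (D2) gives $\hat{\mathcal N}(k)\le\delta/4$. In that case,

$$\Gamma(k)+\Pi(k)\ge\frac\kappa t-\frac\delta{4t^2}-O(1/L).$$

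Thus $\Pi(k)\ge\delta/4t^2$ for at least $c(L/z)^2$ momenta. By Parseval's identity,

$$\sum_b\mathbb E\big(\mathbb E[J_b|X]\big)^2=\sum_k\Pi(k)\ge c(L/z)^2.\tag{D4}$$

*Step 3: predicting currents costs information.* For real $f_b$, we have $\cos\beta+f_b\sin\beta=\sqrt{1+f_b^2}\,\cos(\beta-A_b)$ with $A_b=\arctan f_b$. Since $\sqrt{1+f_b^2}-1\le f_b^2/2$ and $Z(A)\le Z$,

$$\mathbb E_{\rm target}\,e^{t\,f\cdot J}\le e^{\frac t2\sum_bf_b^2}.$$

Let $P_X$ be the conditional law of $\phi$ given $X$, and take $f_b=\mathbb E[J_b|X]$ on the vertical bonds. The Gibbs variational inequality gives $\mathsf{KL}(P_X\|P_{\rm target})\ge\frac t2\sum_bf_b^2$. Averaging over $X$ and using Eq. (D4), we obtain

$$I(X:\phi)+\mathcal L=\mathbb E\,\mathsf{KL}(P_X\|P_{\rm target})\ge c(L/z)^2.$$

Since $\mathcal L\le L^{-6}$, the lower bound follows. ∎
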